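\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{defn}{\begin{Defn}\rm}{\end{Defn}}
\newenvironment{rem}{\begin{Remark}\rm}{\end{Remark}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}{{\noindent\bf Proof.}}{\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Supp}{supp}
\begin{document}
\begin{center}
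{\bf\Large Interpolating smoothing operators for all orders\\[1.5mm]
of differentiability, and extension operators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M$ be an open subset of $\R^d$ or, more generally, a $\sigma$-compact,
locally compact smooth manifold with rough boundary. We construct one sequence
of test functions on $M$ which is an interpolating Schauder basis of
$C^\ell(M,\R)$ for all $\ell\in\N_0\cup\{\infty\}$ at once. The corresponding
expansions converge in $C^\ell(M,F)$ for every locally convex space~$F$. For
compact $M$, they converge at the optimal rate. As an application, we show that
a continuous linear extension operator for real-valued $C^\ell$-functions on a
set $R\sub\R^d$ with dense interior always yields one for $F$-valued functions,
without convexity of $R$ or completeness of~$F$. The same holds for Whitney jets
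on closed sets. An example shows that smoothing operators need not exist on
general compact sets with dense interior.
\end{abstract}

\section{Introduction and statement of the results}

Let $\ell\in\N_0\cup\{\infty\}$ and let $F$ be a real Hausdorff locally convex
space, complete or not. We use the terminology of Gl\"ockner~\cite{Gl}. Thus
$R\sub\R^d$ is \emph{regular} if its interior $R^0$ is dense in~$R$, and
$C^\ell(R,F)$ consists of the continuous maps which are $C^\ell$ on $R^0$ and
whose partial derivatives of order $\leq\ell$ extend continuously to~$R$.
A \emph{manifold with rough boundary} has charts onto regular sets in which each
point has a convex relative neighbourhood. Open subsets of $\R^d$, closed convex
sets with interior points and manifolds with corners are examples. Spaces of
$C^\ell$-maps carry the compact-open $C^\ell$-topology, and a subscript $K$
indicates support in~$K$. A \emph{compact exhaustion} is a cover by compact sets
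$K_m$ with $K_m\sub K_{m+1}^0$.

For an open set $\Omega\sub\R^d$ and a fixed $\ell<\infty$, Theorem~1.1
of~\cite{Gl} provides continuous linear operators
$C^\ell(\Omega,F)\to F\otimes C_c^\infty(\Omega,\R)$ which converge to the
identity and respect a given compact exhaustion. Manifolds with corners are
treated in \cite[\S12]{Gl}. The operators on $\Omega$ use Taylor polynomials of
order~$\ell$. They therefore depend on $\ell$ and do not cover $\ell=\infty$.
We show that a single sequence works for all $\ell\leq\infty$, and that it can
be taken to be the sequence of partial sums of an interpolation series.

\begin{thm}\label{main}
Let $M\neq\emptyset$ be a $\sigma$-compact, locally compact $C^\infty$-manifold
with rough boundary, of dimension $d\geq1$, with a compact exhaustion
$(K_m)_{m\in\N}$. There are $x_n\in M$ and $\varphi_n\in C_c^\infty(M,\R)$ for
$n\in\N$, with
\begin{equation}\label{tri}
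\varphi_n(x_n)=1\quad\mbox{and}\quad\varphi_n(x_i)=0\ \mbox{ for all $i<n$,}
\end{equation}
such that the operators given by $S_0:=0$ and
\begin{equation}\label{newton}
S_n\gamma:=S_{n-1}\gamma+(\gamma-S_{n-1}\gamma)(x_n)\,\varphi_n
\end{equation}
have the following properties, for every $\ell\in\N_0\cup\{\infty\}$ and every
locally convex space~$F$:
\begin{itemize}
\item[\rm(a)] $S_n\gamma\to\gamma$ in $C^\ell(M,F)$, uniformly for $\gamma$ in
compact subsets of $C^\ell(M,F)$.
\item[\rm(b)] If $\gamma\in C^\ell_{K_m}(M,F)$, then
$S_n\gamma\in F\otimes C^\infty_{K_{m+1}}(M,\R)$ for all $n$.
\item[\rm(c)] If $M$ is compact, $K_1=M$ and $0\leq k\leq\ell<\infty$, then
\[
\|\gamma-S_n\gamma\|_{k,q}\leq C_\ell\,n^{-(\ell-k)/d}\,\|\gamma\|_{\ell,q}
\]
for all $n\in\N$, $\gamma\in C^\ell(M,F)$ and continuous seminorms $q$ on $F$.
Here $\|\cdot\|_{k,q}$ is the $C^k$-seminorm from {\rm\ref{cells}}, and $C_\ell$
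is independent of $n$, $\gamma$, $F$ and $q$.
\end{itemize}
\end{thm}

By (\ref{tri}) and (\ref{newton}), the function $S_n\gamma$ depends only on
$\gamma(x_1),\ldots,\gamma(x_n)$ and takes these values at $x_1,\ldots,x_n$.
Moreover, $S_nS_{n'}=S_{\min\{n,n'\}}$, and each $\gamma\in C^\ell(M,F)$ has a
unique expansion $\sum_nv_n\varphi_n$ with $v_n\in F$. In particular,
$(\varphi_n)$ is a Schauder basis of each of the spaces
$C(M,\R),C^1(M,\R),\ldots,C^\infty(M,\R)$. No linear operators of rank $\leq n$
achieve a better order than the one in~(c), see Remark~\ref{optimal}.

To recover \cite[Theorem~1.1]{Gl}, let $n(m)$ be the largest $n\in\{0,\ldots,m\}$
such that $\varphi_1,\ldots,\varphi_n$ are supported in $K_{m+1}$. Then
$n(m)\to\infty$, and the operators $S_{n(m)}$ satisfy all conditions of that
theorem, now for all $\ell\leq\infty$ simultaneously.

Bases in spaces of differentiable functions have a long history. Ciesielski
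\cite{Cie} and Schonefeld~\cite{Sch} answered Banach's question for
$C^1([0,1]^2)$. Simultaneous bases on cubes are due to Ciesielski and
Domsta~\cite{CD}, interpolating ones to Domsta~\cite{Dom} and Ryll~\cite{Ryl},
and bases on compact manifolds to Ciesielski and Figiel~\cite{CF}. These systems
are built from splines of a fixed order, and each serves a finite range of
orders~$\ell$. On the line, band-limited interpolating wavelets~\cite{Don} have
no such limitation, but they rely on translation invariance and do not have
compact support. We know of no earlier basis as in Theorem~\ref{main}, even
for $M=[0,1]$.

Our second result concerns extension operators. By \cite[Theorem~1.3]{Gl}, they
pass from real-valued to $F$-valued functions if the domain is closed and convex
and $F$ is sequentially complete. For orthants and cubes, arbitrary $F$ are
allowed \cite[Corollary~1.8]{Gl}. Jakob~\cite{Jak} studied the spaces
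$\cE^\ell(A,F)$ of Whitney jets on closed sets (recalled in~\ref{jets}). She
obtained extension operators for all $F$ if $\ell<\infty$. For $\ell=\infty$,
she showed that each single jet extends if $F$ is metrizable. Using
Theorem~\ref{main}, we remove all hypotheses on the domain and the range from
\cite[Theorem~1.3]{Gl}. The essential new case is $\ell=\infty$.

\begin{thm}\label{ext}
Let $\ell\in\N_0\cup\{\infty\}$. Either let $\cH(F):=C^\ell(R,F)$ for a regular
set $R\sub\R^d$, or let $\cH(F):=\cE^\ell(A,F)$ for a closed set $A\sub\R^d$.
The following conditions on the restriction maps $C^\ell(\R^d,F)\to\cH(F)$ are
equivalent:
\begin{itemize}
\item[\rm(a)] There is a continuous linear right inverse for $F=\R$.
\item[\rm(b)] There is a continuous linear right inverse for every locally
convex space~$F$.
\item[\rm(c)] The restriction map is surjective for every locally convex
space~$F$.
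\end{itemize}
\end{thm}

For $\ell=\infty$, condition (a) holds on closed regular sets satisfying the
cusp condition of Roberts and Schmeding \cite[Corollary~3.5]{RS}. These include
the convex ones (see \cite[\S1]{Gl}). Hence:

\begin{cor}\label{cusp}
If a closed regular set $R\sub\R^d$ is convex, or merely satisfies the cusp
condition, then $C^\infty(\R^d,F)\to C^\infty(R,F)$ has a continuous linear
right inverse for every locally convex space~$F$.
\end{cor}

Sequential completeness can thus also be omitted in
\cite[Theorems~1.10(b) and 1.13(b)]{Gl}, on sections of vector bundles and
manifolds of mappings, since it enters there only through the convex case of
Corollary~\ref{cusp}.

In view of Theorem~\ref{ext}, one would like Theorem~\ref{main} to hold on all
compact regular sets as well. This is false, already for one finite order.

\begin{prop}\label{counter}
There is a compact regular set $R\sub\R^2$ such that $C^2(R,\R)$ is not dense in
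$C^1(R,\R)$. In particular, no sequence of maps $C^1(R,\R)\to C^\infty(R,\R)$
converges pointwise to the identity of $C^1(R,\R)$.
\end{prop}

We do not characterize the regular sets on which Theorem~\ref{main} holds.
Concerning jets, Goncharov~\cite{Gon} has announced spaces $\cE^\infty(A,\R)$
without the bounded approximation property. These admit no analogue of
Theorem~\ref{main} either.

The proof of Theorem~\ref{main} has three steps. We first identify the whole
scale of $C^\ell$-spaces on a compact piece of $M$ with the scale on a torus.
This uses the decomposition method of Pe\l czy\'nski~\cite{Pel} (for its use
with a single space $C^\ell$, see~\cite{Mit}) and the extension operators of
Frerick, Jord\'a and Wengenroth~\cite{FJW}. Next, we transport de la Vall\'ee
Poussin means from the torus and turn them into nested interpolation operators,
by a Neumann series as in irregular sampling~\cite{FG}. Finally, we join the
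pieces using shrinking cut-off functions, in the manner of the extension
operator of~\cite{PP}. For general results on vector-valued basis expansions,
see~\cite{Kru}.

\section{Preliminaries}

Throughout, $M$ is as in Theorem~\ref{main}, and $C^\ell(M):=C^\ell(M,\R)$.
The letters $c,C$ denote positive constants which may change from line to line.
They may depend on fixed compact sets and on orders of differentiation, but not
on the functions considered or on the parameters $h,t,j,n$.

\begin{numba}\label{cells}
A \emph{cell} is a set $\kappa^{-1}(Q)$, where $\kappa$ is a chart of $M$ and $Q$
a compact convex subset of its range with non-empty interior in $\R^d$.
A \emph{block} is a finite union of cells. Every point has arbitrarily small
neighbourhoods which are cells.

Given a compact set $L\sub M$, cover it by the interiors of finitely many cells.
Let $\|\gamma\|_{k,q}$ be the supremum of
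$q(\partial^\alpha(\gamma\circ\kappa^{-1}))$ over these cells and over
$|\alpha|\leq k$. For $F=\R$, we write $\|\cdot\|_k$. This is a Banach space norm
on $C^k_L(M)$, independent of the choices up to equivalence, and $\|\cdot\|_0$
is the supremum norm there.
\end{numba}

\begin{numba}\label{metric}
Choose a Riemannian metric on $M$ and let $\rho$ be the minimum of $1$ and the
path distance. We set $\rho(x,\emptyset):=\infty$. Since chart ranges are locally
convex, charts are locally bi-Lipschitz for~$\rho$. Hence, for compact $L\sub M$
and all sufficiently small $h>0$:
\begin{itemize}
\item[(M1)] $|f(x)-f(y)|\leq C\|f\|_1\,\rho(x,y)$ for $f\in C^1_L(M)$ and $x,y\in M$.
\item[(M2)] For each non-empty compact $S\sub L$, there is $\chi\in C^\infty(M)$
such that $\chi=1$ where $\rho(\cdot,S)\leq ch$, $\chi=0$ where
$\rho(\cdot,S)\geq h/3$, and $\|\chi\|_k\leq Ch^{-k}$ for each~$k$. The norms
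refer to a fixed compact neighbourhood of $L$, and the constants do not depend
on~$S$.
\item[(M3)] A subset of $L$ which is \emph{$h$-separated} (distinct points have
distance $\geq h$) has at most $Ch^{-d}$ elements.
\end{itemize}
For (M2), mollify characteristic functions in finitely many charts and combine
the results with a fixed partition of unity.
\end{numba}

\begin{numba}\label{jets}
Let $A\sub\R^d$ be closed. A family $\gamma=(\gamma_\alpha)_{|\alpha|\leq\ell}$
of continuous maps $A\to F$ belongs to $\cE^\ell(A,F)$ if, for all finite
$m\leq\ell$ and $|\alpha|\leq m$, the map
\begin{equation}\label{rem}
(x,y)\mapsto|x-y|^{|\alpha|-m}\Big(\gamma_\alpha(x)-
\sum_{|\beta|\leq m-|\alpha|}\frac{(x-y)^\beta}{\beta!}\gamma_{\alpha+\beta}(y)\Big),
\end{equation}
extended by $0$ on the diagonal, is continuous on $A\times A$. The topology is
that of compact convergence of the $\gamma_\alpha$ and of the maps~(\ref{rem}).
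If $A$ is compact and $F=\R$, the $m$th \emph{Whitney norm} is the largest of the
supremum norms of these functions for $|\alpha|\leq m$.
\end{numba}

For a continuous seminorm $q$ on $F$, give
$q^\circ:=\{\lambda\in F'\colon|\lambda|\leq q\}$ the weak$^*$ topology. It is
compact, and $q(v)=\sup_{\lambda\in q^\circ}|\lambda(v)|$ for $v\in F$.

\begin{la}\label{scalar}
Let $\cH(F)$ be one of $C^\ell(M,F)$, $C^\ell(R,F)$ and $\cE^\ell(A,F)$.
\begin{itemize}
\item[\rm(a)] The topology of $\cH(F)$ is defined by the seminorms
$\gamma\mapsto\sup_{\lambda\in q^\circ}p(\lambda\circ\gamma)$, for continuous
seminorms $p$ on $\cH(\R)$ and $q$ on~$F$.
\item[\rm(b)] If $\cK\sub\cH(F)$ is compact, then
$\{\lambda\circ\gamma\colon\lambda\in q^\circ,\,\gamma\in\cK\}$ is compact in
$\cH(\R)$.
\end{itemize}
\end{la}
\begin{proof}
The topology is defined by seminorms $\sup_{z\in T}q(\Theta\gamma(z))$, where $T$
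is compact and $\Theta\gamma\colon T\to F$ is a derivative, a jet component or
a map~(\ref{rem}). In each case $\Theta\gamma$ is continuous and
$\Theta(\lambda\circ\gamma)=\lambda\circ\Theta\gamma$. This gives~(a). Next,
\[
|\lambda(\Theta\gamma(z))-\lambda_0(\Theta\gamma_0(z))|\leq
q(\Theta(\gamma-\gamma_0)(z))+|(\lambda-\lambda_0)(\Theta\gamma_0(z))|
\]
for $\lambda,\lambda_0\in q^\circ$. In the equicontinuous set $q^\circ$,
pointwise convergence is uniform on the compact set $\Theta\gamma_0(T)$. Hence
$(\lambda,\gamma)\mapsto\lambda\circ\gamma$ is continuous on
$q^\circ\times\cH(F)$, and (b) follows.
\end{proof}

\begin{numba}\label{fjw}
We need the following part of the main theorem of~\cite{FJW}.

\emph{Let $A\sub\R^d$ be compact. Assume there is $\delta\in\,]0,1[$ with the
following property: for all $y_0\in A$ and $\ve\in\,]0,1[$, there are
$y_1,\ldots,y_d\in A\cap B_\ve(y_0)$ such that each $y_{i+1}$ has distance
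$\geq\delta\ve$ from the affine hull of $y_0,\ldots,y_i$. Then there is a linear
extension operator $E\colon\cE^\infty(A,\R)\to C^\infty(\R^d)$ such that, for
each $k\in\N_0$, the derivatives of $Ef$ of order $\leq k$ are bounded by a
constant times the $k$th Whitney norm of~$f$.}

The hypothesis holds if $A\cap B_\ve(y)$ has measure $\geq c\ve^d$ for all
$y\in A$ and $\ve<1$. Indeed, the points of $B_\ve(y)$ within distance
$\delta\ve$ of a hyperplane have measure $\leq C\delta\ve^d$. In particular, it
holds for finite unions of bi-Lipschitz images in $\R^d$ of compact convex sets
with non-empty interior.
\end{numba}

Let $\T^d:=\R^d/\Z^d$. For $\nu\in\N$, we write $W_\ell:=C^\ell(\T^d,\R^\nu)$.

\begin{la}\label{proj}
Let $B\sub M$ be a block and $N$ a compact neighbourhood of~$B$. For some~$\nu$,
there are linear maps $J\colon C(M)\to W_0$ and $J'\colon W_0\to C_N(M)$ which
restrict to continuous maps $C^\ell(M)\to W_\ell\to C^\ell_N(M)$ for all
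$\ell\in\N_0$, such that $P_B:=J'J$ satisfies
\[
(P_Bf)|_B=f|_B\quad\mbox{and}\quad\|P_Bf\|_0\leq C\sup_B|f|\quad
\mbox{for all $f\in C(M)$.}
\]
In particular, $P_Bf$ depends only on $f|_B$, and $P_B^2=P_B$.
\end{la}
\begin{proof}
Choose cells $\kappa_i^{-1}(Q_i)\sub N$ with $Q_i\sub\,]0,1[^d$, for
$i=1,\ldots,\nu$, and smooth functions $\theta_i$ supported in their interiors,
such that $\sum_i\theta_i=1$ on~$B$. Intersecting the cells which make up $B$
with small closed balls in their charts, we find blocks $B_i$ with
\[
B\cap\Supp\theta_i\sub B_i\sub B\cap\kappa_i^{-1}(Q_i).
\]
Chart changes are bi-Lipschitz on compact sets, so \ref{fjw} gives an extension
operator $E_i$ for $A_i:=\kappa_i(B_i)$. (If $A_i=\emptyset$, take $E_i=0$.)

Since $Q_i$ is convex, Taylor's formula shows that each $g\in C^\infty(Q_i)$
defines a jet on $A_i$ whose $\ell$th Whitney norm is at most
$C\|g\|_{C^\ell(Q_i)}$. Write $E_ig$ for the extension of this jet. Then
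\[
\|E_ig\|_{C^\ell(\R^d)}\leq C\|g\|_{C^\ell(Q_i)},\qquad
\sup|E_ig|\leq C\sup_{A_i}|g|,\qquad (E_ig)|_{A_i}=g|_{A_i}.
\]
Now $C^\infty(Q_i)$ is dense in each $C^\ell(Q_i)$, by dilation about an interior
point and mollification. So $E_i$ extends to $C(Q_i)$ with the same properties.

Let $\zeta\in C_c^\infty(]0,1[^d)$ be $1$ on all $Q_i$. Let the $i$th component
of $Jf$ be the periodic extension of $\zeta\,E_i(f\circ\kappa_i^{-1}|_{Q_i})$,
and put $J'w:=\sum_i\theta_i\,(w_i\circ\kappa_i)$. If $x\in B$ and
$\theta_i(x)\neq0$, then $x\in B_i$ and hence $(Jf)_i(\kappa_i(x))=f(x)$. The
assertions follow.
\end{proof}

\section{Interpolation on compact pieces}

\begin{defn}
A \emph{piece} $(D,G,P)$ consists of a set $D\sub M$ with non-empty interior,
contained in a compact set~$L$; a closed set $G\sub M\setminus D$; and a linear
map $P\colon C(M)\to C_L(M)$ with $P^2=P$ which restricts to continuous maps
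$C^\ell(M)\to C^\ell_L(M)$ for all $\ell\in\N_0$. We require:
\begin{itemize}
\item[(P1)] $Pf$ vanishes on $G$ for each $f\in C(M)$.
\item[(P2)] If $f$ vanishes on $G$, then $(Pf)|_D=f|_D$ and
$\|Pf\|_0\leq C\sup_D|f|$.
\end{itemize}
\end{defn}

For example, $(B,\emptyset,P_B)$ is a piece for each non-empty block~$B$.
In this section we fix a piece and let $Z_\ell:=P(C^\ell(M))$, a closed subspace
of $C^\ell_L(M)$.

By a \emph{scale} we mean a sequence of Banach spaces with continuous inclusions
$U_0\supseteq U_1\supseteq\cdots$. A \emph{morphism} $U\to U'$ is a linear map
$U_0\to U'_0$ which is bounded from $U_\ell$ to $U'_\ell$ for every~$\ell$. We
call $U$ a \emph{retract} of $U'$ if some morphism $U\to U'$ has a morphism as a
left inverse. Then $U'$ is isomorphic to the direct sum of $U$ and the kernel of
the left inverse.

\begin{la}\label{iso}
For some $\nu$, the scales $Z=(Z_\ell)_{\ell\in\N_0}$ and
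$W=(W_\ell)_{\ell\in\N_0}$ are isomorphic.
\end{la}
\begin{proof}
Choose a block $B$ which is a neighbourhood of~$L$, and a smooth function
$\theta$ supported in $B$ with $\theta|_L=1$. Take $\nu,J,J'$ from
Lemma~\ref{proj}. For $f\in Z_0$, we have $P(\theta J'Jf)=P(\theta f)=f$. So $Z$
is a retract of~$W$, say $W\cong Z\oplus Z'$.

For a scale $U$, define a scale $Y(U)$ by
\[
Y(U)_\ell:=\{(w_n)_{n\geq0}\colon w_n\in U_\ell,\ 2^{n\ell}\|w_n\|_\ell\to0\},
\]
with norm $\sup_n2^{n\ell}\|w_n\|_\ell$. Shifting the index shows that
$Y(U)\cong Y(U)\oplus U$. Hence
\begin{equation}\label{absorb}
Y(W)\cong Y(Z)\oplus Y(Z')\cong Y(Z)\oplus Y(Z')\oplus Z'\cong Y(W)\oplus Z'.
\end{equation}
We claim that $Y(W)$ is a retract of $Z$, say $Z\cong Y(W)\oplus Z''$. Then
(\ref{absorb}) gives $Z\cong Z\oplus Z'\cong W$, as required.

To prove the claim, use a chart to identify $[-1,1]^d$ with a subset of~$D$.
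Choose $\vartheta\in C_c^\infty(\R^d)$ with
$\sum_{z\in\Z^d}\vartheta(\cdot+z)^2=1$. Choose invertible affine maps
$a_1,\ldots,a_\nu$ taking $\Supp\vartheta$ to pairwise disjoint subsets of
$]\frac12,1[^d$, and put $a_{n,i}:=2^{-n}a_i$. For $w\in Y(W)_0$, let
\[
Iw:=\sum_{n=0}^\infty\sum_{i=1}^\nu(\vartheta\,w_{n,i})\circ a_{n,i}^{-1},
\]
where $w_{n,i}$ is the $i$th component of~$w_n$, viewed as a periodic function.
The summands have disjoint supports and $C^\ell$-norms at most
$C2^{n\ell}\|w_n\|_\ell$. So $I$ is bounded from $Y(W)_\ell$ to $C^\ell_L(M)$,
and $PI\colon Y(W)\to Z$ is a morphism. Since $Iw$ is supported in the cube,
(P2) gives $PIw=Iw$ on the cube.

Consider the cell $H:=[-1,0]\times[-1,1]^{d-1}$. For $f\in Z_\ell$, put
$g:=f-P_Hf$ and
\[
(I'f)_{n,i}:=\sum_{z\in\Z^d}\big(\vartheta\cdot(g\circ a_{n,i})\big)(\cdot+z).
\]
As $g$ vanishes on $H$, its derivatives of order $\leq\ell$ vanish at~$0$. Let
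$\omega_n$ be the supremum of the $|\partial^\beta g|$ with $|\beta|=\ell$ on
$[0,2^{-n}]^d$. Then $\omega_n\leq C\|f\|_\ell$ and $\omega_n\to0$. Taylor's
formula gives $|\partial^\alpha g|\leq C2^{-n(\ell-|\alpha|)}\omega_n$ on
$[0,2^{-n}]^d$ for $|\alpha|\leq\ell$, whence
$\|(I'f)_n\|_\ell\leq C2^{-n\ell}\omega_n$. Thus $I'\colon Z\to Y(W)$ is a
morphism.

If $f=PIw$, then $f$ vanishes on $H$, so $g=f$. Hence
$\vartheta\cdot(g\circ a_{n,i})=\vartheta^2w_{n,i}$, and therefore $I'PIw=w$.
\end{proof}

\begin{la}\label{filter}
There are linear maps $\Pi_t\colon Z_0\to\bigcap_\ell Z_\ell$ for $t\geq1$ such that
\begin{itemize}
\item[\rm(a)] $\Pi_s\Pi_t=\Pi_t$ if $s\geq2t$;
\item[\rm(b)] $\|\Pi_tf\|_k\leq Ct^k\|f\|_0$ for all $k\in\N_0$;
\item[\rm(c)] for $f\in Z_\ell$ and $k\leq\ell$, the number
$t^{\ell-k}\|f-\Pi_tf\|_k$ is at most $C\|f\|_\ell$ and tends to $0$ as
$t\to\infty$.
\end{itemize}
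\end{la}
\begin{proof}
These properties are preserved by isomorphisms of scales, so we may replace $Z$
with~$W$. Let $\eta\in C_c^\infty(\R^d)$ be even, with $\eta(\xi)=1$ for
$|\xi|\leq1$ and $\eta(\xi)=0$ for $|\xi|\geq2$. Let $\Pi_t$ multiply the Fourier
coefficient at $\xi\in\Z^d$ by $\eta(\xi/t)$. Then (a) holds. Moreover, $\Pi_t$
is convolution with $t^d\check\eta(t\,\cdot)$, where $\check\eta$ is a Schwartz
function with integral $1$ whose moments of positive order vanish.
Differentiating the kernel gives~(b). Taylor's formula and the uniform
continuity of the derivatives of order $\ell$ give~(c).
\end{proof}

For a finite set $X$, we give $\R^X$ the maximum norm.

\begin{la}\label{interp}
There are numbers $h_j=h_0\tau^j$ with $0<\tau<1$, finite sets
$X_0\sub X_1\sub\cdots\sub D$ with $|X_j|\leq Ch_j^{-d}$, and linear maps
$\Lambda_j\colon\R^{X_j}\to\bigcap_\ell Z_\ell$ with the following properties,
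where $Q_jf:=\Lambda_j(f|_{X_j})$:
\begin{itemize}
\item[\rm(a)] $(\Lambda_ju)|_{X_j}=u$ and $\|\Lambda_ju\|_k\leq Ch_j^{-k}\|u\|$
for all $k\in\N_0$;
\item[\rm(b)] $Q_{j+1}Q_j=Q_j$;
\item[\rm(c)] for $f\in Z_\ell$ and $k\leq\ell$, the number
$h_j^{k-\ell}\|f-Q_jf\|_k$ is at most $C\|f\|_\ell$ and tends to $0$ as
$j\to\infty$.
\end{itemize}
Here $h_0$ can be chosen arbitrarily small.
\end{la}
\begin{proof}
For small $h>0$, let $X$ be any maximal $h$-separated subset of
$D_h:=\{x\in D\colon\rho(x,G)\geq h\}$, and let $r\colon Z_0\to\R^X$ be
restriction. We first construct two auxiliary maps $V,b\colon\R^X\to Z_0$.

For $x\in X$, set
\[
\sigma_x:=\min\big\{1,\ (2-\rho(\cdot,x)/h)_+,\ \rho(\cdot,G)/h\big\},\qquad
\pi_x:=\frac{\sigma_x}{\max\{1,\sum_{y\in X}\sigma_y\}}.
\]
The $\pi_x$ are continuous and vanish on~$G$. Their sum is at most~$1$, and it
equals $1$ on $D_h$ by maximality of~$X$. Put $Vu:=P(\sum_xu_x\pi_x)$. For
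$g\in Z_1$ and $y\in D$, we have
\[
\Big|g(y)-\sum_xg(x)\pi_x(y)\Big|\leq\sum_x\pi_x(y)|g(y)-g(x)|
+\Big(1-\sum_x\pi_x(y)\Big)|g(y)|.
\]
In the first sum, only points with $\rho(x,y)<2h$ contribute. The second term
vanishes unless $\rho(y,G)<h$, and $g|_G=0$. So (M1) bounds both terms by
$Ch\|g\|_1$. Using (P2), we get
\begin{equation}\label{V}
\|Vu\|_0\leq C\|u\|\quad\mbox{and}\quad\|g-Vrg\|_0\leq Ch\|g\|_1.
\end{equation}
Next, let $\beta_x$ be the function from (M2) for $S=\{x\}$. The $\beta_x$ have
disjoint supports and vanish on~$G$. Hence $bu:=P(\sum_xu_x\beta_x)$ satisfies
\begin{equation}\label{b}
rb=\id,\qquad\|bu\|_0\leq C\|u\|,\qquad\|bu\|_1\leq Ch^{-1}\|u\|.
\end{equation}

Let $0<a<1$ and $h\leq a/2$. Abbreviate $\Pi:=\Pi_{a/h}$ and
$\Pi':=\Pi_{1/(ah)}$, and put $T:=(\id-Vr)\Pi$. By (\ref{V}), (\ref{b}) and
Lemma~\ref{filter},
\[
\|Tf\|_0\leq Ca\|f\|_0\quad\mbox{and}\quad
\|u-r\Pi'bu\|=\|r(\id-\Pi')bu\|\leq Ca\|u\|,
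\]
with $C$ independent of $a$ and $h$. Fix $a$ such that $Ca\leq\frac12$. We can
then define
\[
\Lambda':=\Pi\sum_{n=0}^\infty T^nV,\qquad
\Lambda'':=\Pi'b\,(r\Pi'b)^{-1},\qquad
\Lambda:=\Lambda'+\Lambda''(\id-r\Lambda').
\]
These maps $\R^X\to Z_0$ are bounded uniformly in~$h$. Since $r\Lambda''=\id$,
we have $r\Lambda=\id$. Lemma~\ref{filter}(a) shows that
\begin{equation}\label{range}
\Pi_{2/(ah)}\Lambda=\Lambda,
\end{equation}
and so $\|\Lambda u\|_k\leq Ch^{-k}\|u\|$ by Lemma~\ref{filter}(b). If
$\Pi g=g$, then $Vrg=g-Tg$. The series defining $\Lambda'rg$ then telescopes to
$\Pi g=g$. Therefore
\begin{equation}\label{repro}
\Lambda rg=g\quad\mbox{whenever }\ \Pi_{a/h}\,g=g.
\end{equation}

Now take $\tau:=a^2/2$ and $h_0$ small. Choose maximal $h_j$-separated sets
$X_j\sub D_{h_j}$ recursively, each containing its predecessor, and let
$\Lambda_j$ be the associated maps. Then (a) holds, and (M3) bounds $|X_j|$.
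Since $a/h_{j+1}=2/(ah_j)$, part (b) follows from (\ref{range}) and
(\ref{repro}). For (c), let $t:=a/(2h_j)\geq1$. Then $Q_j\Pi_tf=\Pi_tf$ by
(\ref{repro}) and Lemma~\ref{filter}(a). Hence
\[
\|f-Q_jf\|_k\leq\|f-\Pi_tf\|_k+Ch_j^{-k}\|f-\Pi_tf\|_0,
\]
and Lemma~\ref{filter}(c) applies.
\end{proof}

\begin{numba}\label{local}
Put $X_{-1}:=\emptyset$ and $Q_{-1}:=0$. We call the points of
$X_j\setminus X_{j-1}$ the \emph{nodes of level~$j$}, and we order all nodes of
the piece by increasing level. For a node $x$ of level~$j$, let
$\psi_x:=\Lambda_je_x$, where $e_x\in\R^{X_j}$ is the unit vector at~$x$. Thus
$\psi_x(x)=1$, and $\psi_x$ vanishes at all other nodes of level $\leq j$.

Let $f\in Z_\ell$ and $c_x:=(f-Q_{j-1}f)(x)$. Since $f-Q_{j-1}f$ vanishes on
$X_{j-1}$, Lemma~\ref{interp}(b) gives
\[
Q_jf-Q_{j-1}f=Q_j(f-Q_{j-1}f)=\sum_{x\in X_j\setminus X_{j-1}}c_x\psi_x.
\]
For any subset $X'\sub X_j\setminus X_{j-1}$ and $k\leq\ell$,
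Lemma~\ref{interp}(a) yields
\begin{equation}\label{partial}
h_j^{k-\ell}\Big\|\sum_{x\in X'}c_x\psi_x\Big\|_k\leq Ch_j^{-\ell}\|f-Q_{j-1}f\|_0.
\end{equation}
As $h_j/h_{j-1}$ is constant, the right-hand side is at most $C\|f\|_\ell$ and
tends to~$0$, by Lemma~\ref{interp}(c). Consequently, $f=\sum_xc_x\psi_x$ with
convergence in $Z_\ell$.
\end{numba}

\section{Proof of Theorem~\ref{main}}

\emph{Step 1: The pieces.} Put $K_0:=\emptyset$. The boundaries $\partial K_m$ in
$M$ are disjoint compact sets. Choose blocks $B_m$ which are neighbourhoods of
$\partial K_m$, and pairwise disjoint compact neighbourhoods $N_m$ of the $B_m$,
such that
\[
N_m\sub K_{m+1}^0\setminus K_{m-1}.
\]
Let $P_m:=P_{B_m}$ be as in Lemma~\ref{proj}, with values in $C_{N_m}(M)$. If
$m=0$ or $\partial K_m=\emptyset$, take $B_m=N_m=\emptyset$ and $P_m=0$. For
$m\in\N$, put
\[
O_m:=(K_m\setminus K_{m-1})\setminus(B_{m-1}\cup B_m),\qquad
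P'_mf:={\bf1}_{K_m\setminus K_{m-1}}\,(f-P_{m-1}f-P_mf).
\]
The sets $O_m$ are open, and together with the $B_m$ they partition~$M$. The
function $f-P_{m-1}f-P_mf$ vanishes on $B_{m-1}\cup B_m$, which is a
neighbourhood of the boundary of $K_m\setminus K_{m-1}$. Hence $P'_m$ is
continuous on each $C^\ell(M)$, and $P'_mf$ vanishes outside $O_m$. If $f$
vanishes outside $O_m$, then $P'_mf=f$.

Omitting empty sets, we obtain \emph{closed pieces} $(B_m,\emptyset,P_m)$ and
\emph{open pieces} $(O_m,M\setminus O_m,P'_m)$. We apply \ref{local} to each of
them. For a node $x$ of an open piece, let $\varphi_x:=\psi_x$.

\medskip\noindent
\emph{Step 2: Cutting off.} Consider a closed piece $B_m$. Let $\chi_j$ be the
function from (M2) for $S=B_m$ and $h=h_j$. For a node $x$ of level~$j$, let
$\varphi_x:=\chi_j\psi_x$. Given $f\in Z_\ell$ with coefficients $c_x$ as
in~\ref{local}, we claim that $\sum_xc_x\varphi_x$ converges in
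$C^\ell_{N_m}(M)$. Its sum then equals $f$ on~$B_m$.

Put $f_j:=f-Q_jf$. Summation by parts gives
\begin{equation}\label{abel}
\sum_{j=0}^n\chi_j(Q_jf-Q_{j-1}f)=\chi_0f-\chi_nf_n+\sum_{j=0}^{n-1}(\chi_{j+1}-\chi_j)f_j.
\end{equation}
By the Leibniz rule and Lemma~\ref{interp}(c),
\[
\|\chi_jf_j\|_\ell+\|\chi_{j+1}f_j\|_\ell\leq C\sum_{k=0}^\ell h_j^{k-\ell}\|f_j\|_k\to0.
\]
The support of $\chi_{j+1}-\chi_j$ lies in the set where
$ch_{j+1}\leq\rho(\cdot,B_m)\leq h_j$. As the $h_j$ decrease geometrically, each
point lies in a bounded number of these sets. Hence the last sum in (\ref{abel})
is a Cauchy sequence in $C^\ell_{N_m}(M)$. Incomplete sums over level $j$ tend
to $0$ in $C^\ell$, by the Leibniz rule and (\ref{partial}). This proves the
claim.

\medskip\noindent
\emph{Step 3: Ordering the nodes.} If $x$ belongs to an open piece, then
$\varphi_x$ vanishes at the nodes of all other pieces. If $x$ belongs to a closed
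piece, then $\varphi_x$ vanishes at the nodes of all other closed pieces.

A node $y$ of an open piece lies in at most one $N_m$ and has positive distance
from the corresponding~$B_m$. Since the supports of the $\chi_j$ shrink to $B_m$,
only finitely many nodes $x$ of closed pieces satisfy $\varphi_x(y)\neq0$. Call
them the \emph{obstacles} of~$y$.

Enumerate the pieces, and list the nodes in rounds. In round $s$, append the next
unlisted node of each of the first $s$ pieces, but postpone a node of an open
piece until all its obstacles have been listed. Every node is listed eventually.
We obtain a sequence $(x_n)$ which respects the order within each piece, and the
functions $\varphi_n:=\varphi_{x_n}\in C_c^\infty(M)$ satisfy~(\ref{tri}).

\medskip\noindent
\emph{Step 4: Real-valued functions.} Let $\ell<\infty$ and $f\in C^\ell(M)$.
Applying Step~2 to $P_mf$, we obtain a series whose sum $u_m\in C^\ell_{N_m}(M)$
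equals $f$ on~$B_m$. The function $g:=f-\sum_mu_m$ vanishes on all $B_m$, so that
$g=\sum_m{\bf1}_{O_m}g$ and ${\bf1}_{O_m}g=P'_mg$. Expand each $P'_mg$ as
in~\ref{local}. On a given compact set, only finitely many pieces contribute.
Merging all these series in the order of Step~3 thus gives
\begin{equation}\label{expansion}
f=\sum_{n=1}^\infty c_n\varphi_n\quad\mbox{in $C^\ell(M)$.}
\end{equation}
Evaluating at $x_n$ and using (\ref{tri}), we find
$c_n=f(x_n)-\sum_{i<n}c_i\varphi_i(x_n)$. So the partial sums of
(\ref{expansion}) are the functions $S_nf$ from (\ref{newton}). They do not
depend on $\ell$, and hence $S_nf\to f$ in $C^\ell(M)$ also for $\ell=\infty$.
Since $C^\ell(M)$ is a Fr\'echet space, the Banach--Steinhaus theorem makes the
convergence uniform on compact sets.

Suppose that $\Supp f\sub K_m$. For $i>m$, the function $f$ vanishes on $B_i$,
so $P_if=0$. Hence $\Supp g\sub K_{m+1}$ and ${\bf1}_{O_i}g=0$ for $i>m+1$. Thus
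all non-zero terms of (\ref{expansion}) are supported in $K_{m+1}$.

If $K_1=M$, then $(M,\emptyset,\id)$ is the only piece. For
$|X_{j-1}|<n\leq|X_j|$, Lemma~\ref{interp}(c) and (\ref{partial}) give
$\|f-S_nf\|_k\leq Ch_j^{\ell-k}\|f\|_\ell$. Moreover, $n\leq Ch_j^{-d}$, that is,
$h_j\leq Cn^{-1/d}$. This proves (a), (b) and (c) for $F=\R$.

\medskip\noindent
\emph{Step 5: Vector-valued functions.} Formula (\ref{newton}) involves only
finite linear combinations, and $\lambda\circ S_n\gamma=S_n(\lambda\circ\gamma)$
for $\lambda\in F'$. So (a) follows from the scalar case and Lemma~\ref{scalar}.
Part (b) follows because $F'$ separates points. For (c), take the supremum over
$\lambda\in q^\circ$. $\,\square$

\begin{rem}\label{optimal}
Let $M$ be compact, $k\leq\ell<\infty$, and let $S$ be any linear operator of
rank $\leq n$ on $C^\ell(M)$. In a fixed chart, place $n+1$ disjointly supported
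translates of one bump function, scaled to width $cn^{-1/d}$. Their span contains
some $f\neq0$ with $Sf=0$, and
$\|f-Sf\|_k=\|f\|_k\geq cn^{-(\ell-k)/d}\|f\|_\ell$. So the order in
Theorem~\ref{main}(c) is optimal.
\end{rem}

\section{Proof of Theorem~\ref{ext}}

Suppose that a regular set $R$ is not closed, and let $z\in\overline R\setminus R$.
Then $x\mapsto|x-z|^{-2}$ is smooth on $R$ and has no continuous extension to
$\R^d$, so (a), (b) and (c) all fail. We may therefore assume that $A:=R$ is
closed, and write $\gamma_\alpha:=\partial^\alpha\gamma$ to treat both cases
together. Then $\cH:=\cH(\R)$ is a Fr\'echet space. We may also assume
$\emptyset\neq A\neq\R^d$, and put $\Omega:=\R^d\setminus A$.

Call $\mu\in\cH'$ \emph{discrete} if it is a finite linear combination of
functionals $f\mapsto f_\alpha(x)$ with $x\in A$. The same linear combination
then defines $\mu(\gamma)\in F$ for $\gamma\in\cH(F)$, whether or not $F$ is
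complete.

\begin{la}\label{discrete}
If there is a continuous linear extension operator $E\colon\cH\to C^\ell(\R^d)$,
then there is also one, $E'$, such that
\begin{equation}\label{form}
(E'f)|_\Omega=\sum_j\mu_j(f)\,\phi_j\quad\mbox{for all $f\in\cH$,}
\end{equation}
with discrete functionals $\mu_j$ and functions $\phi_j\in C_c^\infty(\Omega)$
whose supports form a locally finite family in~$\Omega$.
\end{la}
\begin{proof}
For $\ell<\infty$, Whitney's continuous linear extension operator on
$\cE^\ell(A,\R)$ is a locally finite sum of Taylor polynomials multiplied by test
functions (see \cite{Whi,Jak}), and hence has the form (\ref{form}). If
$\cH=C^\ell(R,\R)$, we compose it with $f\mapsto(f_\alpha)_{|\alpha|\leq\ell}$.
This map is continuous into $\cE^\ell(A,\R)$, as its value is the jet of~$Ef$.

Now let $\ell=\infty$. We first show that for each $r\in\N$, there is a
continuous seminorm $p'_r$ on $\cH$ with the following property:
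\begin{itemize}
\item[($*$)] For all $|y|\leq r$ and $\ve>0$, there is a discrete $\mu$ such that
$|Ef(y)-\mu(f)|\leq\ve\,p'_r(f)$ for all $f\in\cH$.
\end{itemize}
By the definition of the topology of $\cH$ and the continuity of $E$, we have
$\sup_{|y|\leq r}|Ef(y)|\leq p(f)$ for a continuous seminorm $p$ which is a
supremum of absolute values of discrete functionals. Restriction is continuous,
so $p(g|_A)\leq C\|g\|_{C^m(L)}$ for all $g\in C^\infty(\R^d)$, for some $m$ and
some closed ball~$L$. Put $p'_r(f):=\|Ef\|_{C^{m+1}(L)}$. Since $f=(Ef)|_A$, the
Arzel\`a--Ascoli theorem shows that the unit ball of $p'_r$ is totally bounded
for~$p$. By the bipolar theorem, $f\mapsto Ef(y)$ is a pointwise limit of a net
of discrete functionals $\mu$ with $|\mu|\leq p$. Such a net converges uniformly
on $p$-totally bounded sets, which proves~($*$).

Choose closed balls $L_i\sub\Omega$ of radius $\leq1$, for $i\in\N$, which form a
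locally finite family in $\Omega$, and $\theta_i\in C^\infty_{L_i}(\R^d)$ with
$\sum_i\theta_i^2=1$ on~$\Omega$. Let $S_n$ be the operators from
Theorem~\ref{main} for $M=\R^d$. In the rest of this proof, $\|\cdot\|_k$ is the
usual $C^k$-norm on $\R^d$. For each $k$, the set
$\{\theta_ig\colon g\in C^\infty(\R^d),\ \|g\|_{C^{k+1}(L_i)}\leq1\}$ is
relatively compact in $C^k(\R^d)$. Since Theorem~\ref{main}(a) holds for all $k$
with the same operators, there is $n(i)$ such that
\[
\|\theta_i^2g-\theta_iS_{n(i)}(\theta_ig)\|_k\leq2^{-i}\|g\|_{C^{k+1}(L_i)}
\quad\mbox{for all $k\leq i$ and $g\in C^\infty(\R^d)$.}
\]
We can write $\theta_iS_{n(i)}(\theta_ig)=\sum_sg(y_{is})\phi_{is}$ as a finite
sum, with fixed $y_{is}\in L_i$ and $\phi_{is}\in C^\infty_{L_i}(\R^d)$. Let
$r(i)$ be the least $r\in\N$ with $L_i\sub\overline B_r(0)$. By ($*$), there are
discrete $\mu_{is}$ with
\[
\sum_s|Ef(y_{is})-\mu_{is}(f)|\,\|\phi_{is}\|_i\leq2^{-i}p'_{r(i)}(f).
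\]
The continuous operators $\Delta_if:=\theta_i^2Ef-\sum_s\mu_{is}(f)\phi_{is}$
therefore satisfy
\[
\|\Delta_if\|_k\leq2^{-i}\Big(\|Ef\|_{C^{k+1}(\overline B_{r(i)}(0))}+p'_{r(i)}(f)\Big)
\quad\mbox{for all $i\geq k$.}
\]
The numbers $r(i)$ stay bounded as long as $L_i$ meets a given compact subset
of~$\R^d$. Hence $\Delta f:=\sum_i\Delta_if$ converges in $C^\infty(\R^d)$ and
depends continuously on~$f$. Each $\Delta_if$ vanishes near $A$, so all
derivatives of $\Delta f$ vanish on~$A$. Thus $E':=E-\Delta$ is a continuous
linear extension operator, and $E'f=\sum_{i,s}\mu_{is}(f)\phi_{is}$ on~$\Omega$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{ext}.}
(a)$\Rightarrow$(b): Take $E'$ as in Lemma~\ref{discrete}. For $\gamma\in\cH(F)$
and $|\alpha|\leq\ell$, define $g_\alpha\colon\R^d\to F$ by
\[
g_\alpha|_A:=\gamma_\alpha\quad\mbox{and}\quad
g_\alpha|_\Omega:=\sum_j\mu_j(\gamma)\,\partial^\alpha\phi_j.
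\]
The sum is finite at each point, and
\begin{equation}\label{weak}
\lambda\circ g_\alpha=\partial^\alpha E'(\lambda\circ\gamma)\quad\mbox{for all $\lambda\in F'$.}
\end{equation}
Let $q$ be a continuous seminorm on~$F$. By Lemma~\ref{scalar}(b), the set
$\{E'(\lambda\circ\gamma)\colon\lambda\in q^\circ\}$ is compact in
$C^\ell(\R^d)$. So the functions (\ref{weak}) with $\lambda\in q^\circ$ are
equicontinuous, whence $g_\alpha$ is continuous. For $|\alpha|<\ell$, the mean
value theorem, applied to the same functions, gives
\[
q\Big(\frac{g_\alpha(x+te_i)-g_\alpha(x)}{t}-g_{\alpha+e_i}(x)\Big)
\leq\sup_{|s|\leq|t|}q\big(g_{\alpha+e_i}(x+se_i)-g_{\alpha+e_i}(x)\big),
\]
which tends to $0$ as $t\to0$. Thus $g_0\in C^\ell(\R^d,F)$, with
$\partial^\alpha g_0=g_\alpha$. The linear map $\gamma\mapsto g_0$ is a right
inverse of restriction. It is continuous by (\ref{weak}) and
Lemma~\ref{scalar}(a).

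(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a): Let $F:=\cH'$ with the weak$^*$ topology. Limits in $F$ are
tested on single elements of~$\cH$, so $\gamma_\alpha(x)(f):=f_\alpha(x)$ defines
an element $\gamma\in\cH(F)$. Let $g\in C^\ell(\R^d,F)$ extend it, and put
$Ef(x):=g(x)(f)$. Then $E\colon\cH\to C^\ell(\R^d)$ is a linear extension
operator. Since $f\mapsto Ef(x)$ is continuous for each~$x$, the closed graph
theorem shows that $E$ is continuous. $\,\square$

\section{Proof of Proposition~\ref{counter}}

An example of Sauter (see \cite[\S2]{FLW}) shows that the fundamental theorem of
calculus can fail for $C^1$-functions along a segment in a compact regular set.
We construct a set where it fails for a $C^1$-function, but holds along the same
segment for all $C^2$-functions.

For $n\geq3$ and $x\in[0,1]$, let
\[
g_n(x):=2^{-n}+4^{-n}\sin(2\pi8^nx),\qquad v_n:=\sqrt{1+(g_n')^2},\qquad
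s_n(x):=\int_0^xv_n.
\]
The curve $\gamma_n(x):=(x,g_n(x))$ has length $l_n:=s_n(1)$, and
$2^{n+2}\leq l_n\leq2^{n+2}+1$. Since $v_n$ is positive and has period $8^{-n}$,
we have $|s_n(x)/l_n-x|\leq8^{-n}$. The smooth function
\[
f_n(x,y):=\frac1{l_n}\Big(s_n(x)+(y-g_n(x))\frac{g_n'(x)}{v_n(x)}\Big)
\]
has gradient $(1,g_n')/(l_nv_n)$ along $\gamma_n$, which has length $1/l_n$.
Choose $0<\delta_n\leq4^{-n}$ so small that
\[
|\nabla f_n|\leq2/l_n\quad\mbox{and}\quad|f_n(x,y)-x|\leq2\cdot8^{-n}
\]
on $R_n:=\{(x,y)\colon0\leq x\leq1,\ |y-g_n(x)|\leq\delta_n\}$. The $R_n$ are
pairwise disjoint, and
\[
R:=([0,1]\times\{0\})\cup\bigcup_{n\geq3}R_n
\]
is compact, with dense interior $\bigcup_nR_n^0$. Define $f:=f_n$ on $R_n$ and
$f(x,0):=x$. By the preceding estimates, $f\in C^1(R,\R)$, and its derivatives
extend by $0$ to the segment $[0,1]\times\{0\}$. So the continuous linear
functional
\[
\Phi(u):=u(1,0)-u(0,0)-\int_0^1\partial_1u(x,0)\,dx
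\]
on $C^1(R,\R)$ satisfies $\Phi(f)=1$.

Now let $u\in C^2(R,\R)$. Apart from its end points, $\gamma_n$ lies in~$R^0$.
The chain rule and an integration by parts give
\begin{align*}
u(\gamma_n(1))-u(\gamma_n(0))-\int_0^1\partial_1u(\gamma_n(x))\,dx
&=\int_0^1\partial_2u(\gamma_n(x))\,g_n'(x)\,dx\\
&=-\int_0^1(g_n(x)-2^{-n})\,(\partial_2u\circ\gamma_n)'(x)\,dx.
\end{align*}
The last integral is bounded by $C4^{-n}l_n\|u\|_{C^2(R)}$, which tends to~$0$.
The left-hand side tends to $\Phi(u)$. Thus $\Phi$ vanishes on $C^2(R,\R)$, and
$f$ is not in the closure of this subspace. $\,\square$

\end{document}
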